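\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F_2}
\newcommand{\one}{\mathbf 1}
\newcommand{\og}{\operatorname{og}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cay}{\operatorname{Cay}}

\title{A Proof of the Beaudou--Naserasr--Tardif Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Beaudou, Naserasr, and Tardif states that every homomorphism
from a non-bipartite binary Cayley graph to a projective cube is surjective.
We prove it by means of a common-point theorem in the Hamming cube, and we
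extend it to all targets in which two vertices have at most two common
neighbors.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. We put
$[n]=\{1,\ldots,n\}$. A \emph{homomorphism} $G\to H$ is a map from $V(G)$ to
$V(H)$ that takes edges to edges. It is an \emph{immersion} if it is
injective on the neighborhood of every vertex. The odd girth $\og(H)$ of a
non-bipartite graph $H$ is the least length of an odd closed walk. We call
$H$ \emph{$K_{2,3}$-free} if any two distinct vertices have at most two
common neighbors.

Let $e_1,\ldots,e_n$ be the standard basis of $\F^n$, let $\one$ be their
sum, and let $|x|\in\F$ be the sum of the coordinates of $x$. For
$S\subseteq\F^n\setminus\{0\}$, the graph $\Cay(\F^n,S)$ has vertex set
$\F^n$, and $x,y$ are adjacent when $x+y\in S$. Such graphs are called
\emph{binary Cayley graphs} or \emph{cubelike graphs}. Two basic examples are
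the Hamming cube and, for $d\ge2$, the \emph{projective cube}:
\[
 Q_n=\Cay(\F^n,\{e_1,\ldots,e_n\}),\qquad
 PC(d)=\Cay(\F^d,\{e_1,\ldots,e_d,\one\}).
\]
The graph $PC(d)$ is also obtained from $Q_{d+1}$ by identifying every vertex
$x$ with its antipode $x+\one$. It is bipartite when $d$ is odd. The graph
$PC(2k)$ has $2^{2k}$ vertices, degree $2k+1$, and odd girth $2k+1$. In
particular, $PC(2)=K_4$, and $PC(4)$ is the Clebsch graph. A graph maps to
$PC(2k)$ exactly when its edges can be partitioned into $2k+1$ complements of
cuts; see DeVos and \v{S}\'amal~\cite{DeVosSamal}.

Payan~\cite{Payan} proved that no binary Cayley graph has chromatic number
three. Beaudou, Naserasr, and Tardif~\cite{BNT} showed that every
non-bipartite binary Cayley graph contains a projective cube, and they
proposed the following extension of Payan's theorem.

\begin{conjecture}[Beaudou--Naserasr--Tardif~\cite{BNT}]\label{conj:BNT}
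For every $k\ge1$, every homomorphism from a non-bipartite binary Cayley
graph to $PC(2k)$ is surjective.
\end{conjecture}

For $k=1$ the conjecture says that a proper $4$-coloring must use all four
colors, which is Payan's theorem. Beaudou, Naserasr, and Tardif~\cite{BNT}
verified it for homomorphisms from $PC(6)$ to $PC(4)$. We know of no earlier
proof of the full statement for any $k\ge2$. The chromatic number cannot
decide these cases, since $PC(2k)$ then has proper $4$-chromatic subgraphs.
The Gr\"otzsch graph in $PC(4)$ is an example.

Man\v{c}inska, Pivotto, Roberson, and Royle~\cite{MPRR} extended the subgraph
theorem of~\cite{BNT} in their study of cores of cubelike graphs. Chen,
Naserasr, and Sarti~\cite{CNS} survey projective cubes and their signed
versions. Winding numbers, a one-dimensional obstruction, are used for
related coloring problems by Naserasr, Pujol, and Wang~\cite{NPW}. The
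obstruction constructed below has dimension $2k+1$.

Our common-point theorem resembles a step in the proof of the Chen--Raspaud conjecture by Wu and
Lu~\cite{WuLu}. They translate a question about homomorphisms to the Kneser
graph $KG(2k+1,k)$, a subgraph of $PC(2k)$, into the question whether certain
subsets of a Hamming cube have a common point. They then obtain that point
from a pairwise hypothesis, by an induction that treats one coordinate at a
time. Our hypothesis is also pairwise. Their sets
are Hamming balls of bounded total demand, whereas ours are antipodal sets of
arbitrary shape, so their lemma cannot be quoted. Our proof rests on
a parity invariant.

We obtain the conjecture for all $k$, for edges as well as vertices.

\begin{theorem}\label{thm:main}
Let $k\ge1$, and let $G$ be a non-bipartite binary Cayley graph. Every
homomorphism $G\to PC(2k)$ is surjective on vertices and on edges.
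\end{theorem}

The argument applies to a much larger class of targets.

\begin{theorem}\label{thm:general}
Let $f$ be a homomorphism from a non-bipartite binary Cayley graph $G$ to a
$K_{2,3}$-free graph $H$, and let $g=\og(H)$. Then there is a homomorphism
$\pi:Q_g\to G$ such that $f\circ\pi$ is an immersion.
\end{theorem}

The topological part of the proof is classical in form. It is the chain-level
proof of the Borsuk--Ulam theorem, which goes back to Tucker~\cite{Tucker}
and Fan~\cite{Fan}; see also Ziegler~\cite{Ziegler}. Chains generated by maps
from cubes to a graph come from the discrete homology of Barcelo, Capraro,
and White~\cite{BCW}, and the idea of retaining only the injective cubes
appears in work of Greene, Welker, and Wille on that homology. We prove
everything we need from these theories.

The combinatorial part consists of two lemmas. One classifies certain
labelings of the cube that are constrained only on adjacent pairs. The other
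deduces that if a homomorphism folds a face, then the unfolded facets of that
face cancel in pairs. The two lemmas give a chain map in every dimension, and
the common-point theorem and Theorems~\ref{thm:main} and~\ref{thm:general}
follow from it.

\section{Cubes and lifts}\label{sec:cubes}

A \emph{$d$-face} of $Q_n$ is the subgraph induced by fixing $n-d$
coordinates. The other $d$ coordinates are \emph{free}. A \emph{facet} of a
$d$-face is one of the $2d$ faces of dimension $d-1$ contained in it. Every
automorphism of $Q_d$ is a permutation of the coordinates followed by a
translation. Hence the facets of a graph isomorphic to $Q_d$ do not depend on
the choice of coordinates.

A \emph{$d$-chain} of $Q_N$ is a formal sum of $d$-faces with coefficients in
$\F$. The linear map $\partial$ sends a face of positive dimension to the sum
of its facets, and it sends a vertex to $0$. Each $(d-2)$-face of a $d$-face
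lies in exactly two facets, so $\partial\partial=0$. The next lemma is
standard.

\begin{lemma}\label{lem:acyclic}
Let $z$ be a $d$-chain of $Q_N$ with $\partial z=0$. If $d=0$, assume also
that $z$ has an even number of terms. Then $z=\partial h$ for some
$(d+1)$-chain $h$.
\end{lemma}

\begin{proof}
For $N=0$ the hypotheses give $z=0$. Let $N\ge1$, and define linear maps $P$
and $r$ on a face $F$ as follows. If the last coordinate is free in $F$, put
$P(F)=r(F)=0$. If it is fixed to $0$, put $P(F)=0$ and $r(F)=F$. If it is
fixed to $1$, let $P(F)$ be the face obtained by freeing it, and let $r(F)$
be the face obtained by changing it to $0$. In each case
\[
 \partial P(F)+P(\partial F)=F+r(F).
\]
Thus $z=r(z)+\partial P(z)$. This identity shows that $r(z)$ satisfies the
hypotheses of the lemma. It lies in a copy of $Q_{N-1}$, so induction on $N$
finishes the proof.
\end{proof}

\begin{lemma}\label{lem:cover}
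Every immersion $Q_n\to Q_n$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $Q_n$ is regular, the immersion maps the neighborhood of each vertex
onto the neighborhood of its image. Since $Q_n$ is connected, the immersion
is surjective on vertices and edges. It is therefore bijective on both.
\end{proof}

For a graph $H$, let $\widehat H$ be its bipartite double cover. Its vertex
set is $V(H)\times\F$, and $(u,a)$ is adjacent to $(v,a+1)$ whenever
$uv\in E(H)$. Let $\nu(v,a)=(v,a+1)$. The projection $\widehat H\to H$ is an
immersion. Consequently, $\widehat H$ is $K_{2,3}$-free whenever $H$ is. A
walk from $w$ to $\nu(w)$ projects to an odd closed walk, so
\begin{equation}\label{eq:displacement}
 \dist_{\widehat H}(w,\nu(w))\ge\og(H)\qquad(w\in V(\widehat H)).
\end{equation}

\begin{lemma}\label{lem:lift}
Let $G$ be a non-bipartite binary Cayley graph, and let $f:G\to H$ be a
homomorphism. There are an integer $N$ and homomorphisms $\pi:Q_N\to G$ and
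$\varphi:Q_N\to\widehat H$ such that
\[
 \varphi(x)=\bigl(f(\pi(x)),|x|\bigr)
 \quad\text{and}\quad
 \varphi(x+\one)=\nu(\varphi(x))
 \qquad(x\in\F^N).
\]
\end{lemma}

\begin{proof}
Write $G=\Cay(\F^n,S)$. The steps of an odd closed walk are elements
$s_1,\ldots,s_N$ of $S$ with sum zero, where $N$ is odd. Put
$\pi(x)=\sum_i x_is_i$, and define $\varphi$ by the first formula. Both maps
are homomorphisms. The second formula holds because $\pi(x+\one)=\pi(x)$ and
$|x+\one|=|x|+1$.
\end{proof}

\section{Labeling lemmas}\label{sec:labels}

We first define chains in an arbitrary graph $\Gamma$. Consider homomorphisms
$\psi:F\to\Gamma$, where $F$ is isomorphic to $Q_d$. Two of them,
$\psi:F\to\Gamma$ and $\psi':F'\to\Gamma$, are \emph{equivalent} if
$\psi=\psi'\circ\sigma$ for some isomorphism $\sigma:F\to F'$. A
\emph{$d$-cell} of $\Gamma$ is an equivalence class of immersions of this
kind. Let $C_d(\Gamma)$ be the vector space over $\F$ whose basis is the set
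of $d$-cells. Write $[\psi]$ for the class of $\psi$ when $\psi$ is an
immersion, and put $[\psi]=0$ otherwise. Equivalent homomorphisms have the
same value of $[\,\cdot\,]$, whether or not they are immersions.

For an immersion $\psi:F\to\Gamma$, define
\[
 \partial[\psi]=\sum_{E\text{ a facet of }F}[\psi|_E].
\]
The right side depends only on the class of $\psi$. Restrictions of
immersions are immersions, so again $\partial\partial=0$.

A homomorphism $\varphi:Q_N\to\Gamma$ defines a linear map $\varphi_\#$ from
the $d$-chains of $Q_N$ to $C_d(\Gamma)$ by
\[
 \varphi_\#(F)=[\varphi|_F].
\]
We shall show that $\varphi_\#$ commutes with $\partial$ when $\Gamma$ is
$K_{2,3}$-free. The ways in which a face can fold onto one of its facets are
described by the following lemma.

\begin{lemma}[Labeling lemma]\label{lem:label}
Let $c:\F^d\to\{0,1,\ldots,d\}$ satisfy
\begin{equation}\label{eq:rule}
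 c(x+e_j)\in\{c(x),j\}
 \qquad\text{for all $x\in\F^d$ and all $j\in[d]\setminus\{c(x)\}$}.
\end{equation}
Then one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] The map $c$ is identically zero.
\item[\textup{(b)}] There are $i\in[d]$ and $b\in\F$ such that $c(x)=i$
whenever $x_i=b$.
\item[\textup{(c)}] There are distinct $i,j\in[d]$ and $b\in\F$ such that
$c(x)=i$ when $x_i+x_j=b$, and $c(x)=j$ when $x_i+x_j\ne b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a face \emph{uniform with label $i$} if $c$ equals $i$ throughout it and
$i$ is not one of its free coordinates. The label $0$ is allowed. Every
vertex is a uniform face. Call a uniform face \emph{largest} if no uniform
face has greater dimension.

\medskip
\noindent\textbf{Claim.} If $K$ is a largest uniform face with label $i$, and
$j\ne i$ is a fixed coordinate of $K$, then the translate $K+e_j$ is a
largest uniform face with label $j$.
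\medskip

By \eqref{eq:rule}, the values of $c$ on $K+e_j$ lie in $\{i,j\}$. An edge of
$K+e_j$ has a direction $l\notin\{i,j\}$, so \eqref{eq:rule} gives the same
value at its two ends. Hence $c$ is constant on $K+e_j$. If the constant were
$i$, then $K$ and $K+e_j$ would together form a uniform face of greater
dimension. The constant is therefore $j$, and the claim follows.

Fix a largest uniform face $K$. Let $i$ be its label, and let $D$ be its set
of fixed coordinates. Note that $i\in D$ unless $i=0$. Suppose that
$D\setminus\{i\}$ has two distinct elements $j$ and $l$. Applying the claim
to $K$ and then to $K+e_j$ shows that $K+e_j+e_l$ has label $l$. Applying it
to $K$ and then to $K+e_l$ shows that the same face has label $j$. This
contradiction proves that $|D\setminus\{i\}|\le1$.

If $D\setminus\{i\}$ is empty, then (a) holds when $i=0$, and (b) holds when
$i\ne0$. Suppose that $D\setminus\{i\}=\{j\}$. If $i=0$, then $K+e_j$ is a
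facet with label $j$, and (b) holds. If $i\ne0$, then $D=\{i,j\}$. Three
applications of the claim show that
\[
 K,\qquad K+e_j,\qquad K+e_j+e_i,\qquad K+e_i
\]
have labels $i,j,i,j$, respectively. This is (c).
\end{proof}

The hypothesis on common neighbors enters only in the next lemma.

\begin{lemma}[Cancellation lemma]\label{lem:cancel}
If $\Gamma$ is $K_{2,3}$-free and $\varphi:Q_N\to\Gamma$ is a homomorphism,
then $\partial\varphi_\#=\varphi_\#\partial$.
\end{lemma}

\begin{proof}
Let $F$ be a face. If $\varphi|_F$ is an immersion, the two sides agree on
$F$ by definition. Suppose that it is not. We must prove that
\begin{equation}\label{eq:cancel}
 \sum_{E\text{ a facet of }F}[\varphi|_E]=0.
\end{equation}
We may assume that some term is nonzero. Choose coordinates
$(x,t)\in\F^d\times\F$ on $F$ so that $\psi(x)=\varphi(x,0)$ is an immersion.
Let $B$ and $T$ be the facets $t=0$ and $t=1$, and let $S_{l,a}$ be the facet
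$x_l=a$, where $l\in[d]$ and $a\in\F$.

Put $c(x)=i$ if $\varphi(x,1)=\psi(x+e_i)$. There is at most one such
$i\in[d]$, because $\psi$ is an immersion. If there is none, put $c(x)=0$.

We check \eqref{eq:rule}. First let $c(x)=i\ne0$ and $j\in[d]\setminus\{i\}$.
The distinct vertices $\psi(x+e_i)$ and $\psi(x+e_j)$ have the two distinct
common neighbors $\psi(x)$ and $\psi(x+e_i+e_j)$. Since $\Gamma$ is
$K_{2,3}$-free, they have no others. The vertex $\varphi(x+e_j,1)$ is
adjacent to $\psi(x+e_j)$ and to $\varphi(x,1)=\psi(x+e_i)$. It is therefore
$\psi(x)$ or $\psi(x+e_i+e_j)$, which means that $c(x+e_j)\in\{j,i\}$. Now
let $c(x)=0$. If $c(x+e_j)=i\notin\{0,j\}$, then the case just proved,
applied at $x+e_j$, gives $c(x)\in\{i,j\}$, a contradiction. Thus
\eqref{eq:rule} holds, and Lemma~\ref{lem:label} applies.

We shall also use the following observation:
\begin{equation}\label{eq:folded}
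 [\varphi|_{S_{l,a}}]=0
 \quad\text{if some $x$ satisfies $x_l=a$ and $c(x)\notin\{0,l\}$}.
\end{equation}
In that situation $(x,1)$ and $(x+e_{c(x)},0)$ are two neighbors of $(x,0)$
in $S_{l,a}$, and they have the same image.

\medskip
\noindent\textbf{Case 1.} The map $c$ is identically zero.
By the definition of $c$, the map $\varphi|_F$ is injective on the
neighborhood of each vertex $(x,0)$. The neighbors of $(x,1)$ are $(x,0)$ and
the vertices $(x+e_j,1)$. We have $\varphi(x+e_j,1)\ne\psi(x)$ because
$c(x+e_j)\ne j$. Suppose that $\varphi(x+e_i,1)=\varphi(x+e_j,1)$ for some
$i\ne j$. This vertex is a common neighbor of $\psi(x+e_i)$ and
$\psi(x+e_j)$, so it is $\psi(x)$ or $\psi(x+e_i+e_j)$. Either possibility
contradicts $c(x+e_j)=0$. Hence $\varphi|_F$ is an immersion, and this case
does not occur.

\medskip
\noindent\textbf{Case 2.} We have $c(x)=i$ whenever $x_i=b$.
By \eqref{eq:folded}, the facets $S_{l,a}$ with $l\ne i$ contribute nothing.
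For $x_i=b$ we have $\varphi(x,1)=\varphi(x+e_i,0)$. It follows that the two
isomorphisms
\begin{align*}
 S_{i,b}&\longrightarrow B,& (x,t)&\longmapsto(x+te_i,\,0),\\
 S_{i,b+1}&\longrightarrow T,& (x,t)&\longmapsto(x+(t+1)e_i,\,1)
\end{align*}
preserve the value of $\varphi$. So the four remaining terms of
\eqref{eq:cancel} cancel in pairs.

\medskip
\noindent\textbf{Case 3.} The map $c$ is as in Lemma~\ref{lem:label}(c).
Both labels $i$ and $j$ occur on every facet of $Q_d$. By \eqref{eq:folded},
no facet $S_{l,a}$ contributes. The map $\sigma(x)=x+e_{c(x)}$ replaces
$(x_i,x_j)$ by $(x_j+b+1,\,x_i+b)$ and leaves the other coordinates
unchanged. Hence $\sigma$ is an automorphism of $Q_d$. Since
$\varphi(x,1)=\psi(\sigma(x))$, we have $[\varphi|_T]=[\varphi|_B]$, and
\eqref{eq:cancel} follows.
\end{proof}

\section{Immersed faces and common points}\label{sec:common}

We now apply the cancellation lemma to maps that respect antipodes.

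\begin{theorem}\label{thm:face}
Let $g\ge1$, let $\Gamma$ be $K_{2,3}$-free, and let $\nu$ be an automorphism
of $\Gamma$ of order two such that $\dist(w,\nu(w))\ge g$ for every vertex
$w$. Let $\varphi:Q_N\to\Gamma$ be a homomorphism with
\begin{equation}\label{eq:equivariant}
 \varphi(x+\one)=\nu(\varphi(x))\qquad(x\in\F^N).
\end{equation}
Then $Q_N$ has a $g$-face $F$ such that $\varphi|_F$ is an immersion.
\end{theorem}

\begin{proof}
Let $\alpha$ be the action of $x\mapsto x+\one$ on the chains of $Q_N$, and
let $\nu$ act on cells by $\nu[\psi]=[\nu\circ\psi]$. Both maps are
involutions that commute with $\partial$. By \eqref{eq:equivariant}, we have
$\varphi_\#\alpha=\nu\varphi_\#$.

We first choose $d$-chains $h_d$ of $Q_N$, for $0\le d\le g$, such that $h_0$
is a single vertex and
\begin{equation}\label{eq:hemisphere}
 \partial h_{d+1}=(1+\alpha)h_d\qquad(0\le d<g).
\end{equation}
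The chain $(1+\alpha)h_0$ has two terms. For $d\ge1$, we have
$\partial(1+\alpha)h_d=(1+\alpha)^2h_{d-1}=0$. Thus Lemma~\ref{lem:acyclic}
supplies $h_{d+1}$ at every step.

Next observe that $\nu$ fixes no $d$-cell with $d<g$. Otherwise
$\nu\circ\psi=\psi\circ\sigma$ for an immersion $\psi:Q_d\to\Gamma$ and an
automorphism $\sigma$ of $Q_d$. For any vertex $x$, this would give
\[
 g\le\dist(\psi(x),\nu(\psi(x)))\le\dist(x,\sigma(x))\le d.
\]

We now construct linear maps $u_d:C_d(\Gamma)\to\F$, for $0\le d\le g$, such
that
\begin{equation}\label{eq:cocycle}
 u_d\nu=u_d,\qquad u_d\partial=0.
\end{equation}
Let $u_0$ take the value $1$ on every $0$-cell. It satisfies
\eqref{eq:cocycle} because an edge has two ends. Suppose that $u_d$ is
defined and $d<g$. The $d$-cells split into pairs $\{\gamma,\nu\gamma\}$.
Define a linear map $t_d$ to agree with $u_d$ on one cell of each pair and to
vanish on the other. Then
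\begin{equation}\label{eq:split}
 t_d(1+\nu)=u_d.
\end{equation}
Put $u_{d+1}=t_d\partial$. We have $u_{d+1}\partial=0$ and
$u_{d+1}(1+\nu)=t_d(1+\nu)\partial=u_d\partial=0$. Hence \eqref{eq:cocycle}
holds for $d+1$.

For $0\le d<g$, Lemma~\ref{lem:cancel}, \eqref{eq:hemisphere}, and
\eqref{eq:split} give
\[
 u_{d+1}(\varphi_\#h_{d+1})
 =t_d(\varphi_\#\partial h_{d+1})
 =t_d\bigl((1+\nu)\varphi_\#h_d\bigr)
 =u_d(\varphi_\#h_d).
\]
Since $u_0(\varphi_\#h_0)=1$, we obtain $u_g(\varphi_\#h_g)=1$. In
particular, $\varphi_\#(F)\ne0$ for some $g$-face $F$, and $\varphi|_F$ is an
immersion.
\end{proof}

A set $A\subseteq\F^N$ is \emph{antipodal} if it contains exactly one of $x$
and $x+\one$ for every $x$. Its \emph{edge boundary} is the set of edges of
$Q_N$ with exactly one end in $A$. Write $\chi_A:\F^N\to\F$ for its indicator
function. When the target is itself a cube, Theorem~\ref{thm:face} takes the
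following form.

\begin{corollary}[Common-point theorem]\label{cor:common}
Let $A_1,\ldots,A_n\subseteq\F^N$ be antipodal sets whose edge boundaries are
pairwise disjoint. Then $A_1\cap\cdots\cap A_n\ne\varnothing$. More
precisely, the map $\chi=(\chi_{A_1},\ldots,\chi_{A_n})$ restricts to an
isomorphism from some $n$-face of $Q_N$ onto $Q_n$.
\end{corollary}

\begin{proof}
Choose $M\in\{N,N+1\}$ so that $M+n$ is odd. If $M=N+1$, extend $\chi$ to
$\F^M$ by ignoring the last coordinate. Define
\[
 \varphi(x)=\bigl(\chi(x),\,|x|+|\chi(x)|\bigr)\in\F^{n+1}.
\]
Along an edge of $Q_M$, at most one coordinate of $\chi$ changes. The last
coordinate of $\varphi$ changes exactly when none does. Thus $\varphi$ is a
homomorphism $Q_M\to Q_{n+1}$. Since the sets are antipodal and $M+n$ is odd,
we have $\varphi(x+\one)=\varphi(x)+\one$.

The cube $Q_{n+1}$ is $K_{2,3}$-free, and its antipodal vertices are at
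distance $n+1$. By Theorem~\ref{thm:face} and Lemma~\ref{lem:cover}, the map
$\varphi$ sends some $(n+1)$-face $F$ isomorphically onto $Q_{n+1}$. Let $E$
be the facet of $F$ on which the last coordinate of $\varphi$ is zero. Then
$\chi$ maps $E$ isomorphically onto $Q_n$. The value of $\chi$ changes along
every edge of $E$, so an ignored coordinate is not free in $E$. Hence $E$ may
be regarded as a face of $Q_N$. Its vertex with $\chi(x)=\one$ lies in every
$A_i$.
\end{proof}

\section{Surjectivity and consequences}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $n=2k+1$, and let $f:G\to H=PC(2k)$ be a homomorphism. Let $p:Q_n\to H$
be the map that identifies antipodal vertices. Since $n$ is odd, the map
$y\mapsto(p(y),|y|)$ is an isomorphism $Q_n\to\widehat H$, under which $\nu$
becomes $y\mapsto y+\one$. Lemma~\ref{lem:lift} therefore gives homomorphisms
$\pi:Q_N\to G$ and $\varphi:Q_N\to Q_n$ with
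\[
 p\circ\varphi=f\circ\pi,\qquad \varphi(x+\one)=\varphi(x)+\one.
\]
For $i\in[n]$, let $A_i=\{x:\varphi(x)_i=1\}$. These sets are antipodal.
Exactly one coordinate of $\varphi$ changes along each edge, so their edge
boundaries are pairwise disjoint. By Corollary~\ref{cor:common}, the map
$\varphi$ is surjective on vertices and edges. The same is true of $p$, and
hence of $f\circ\pi$ and of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The graph $H$ is non-bipartite because $G$ is. Take $\pi$ and $\varphi$ from
Lemma~\ref{lem:lift}. By \eqref{eq:displacement}, Theorem~\ref{thm:face}
applies with $\Gamma=\widehat H$ and $g=\og(H)$. It gives a $g$-face $F$ on
which $\varphi$ is an immersion. Composing with the immersion
$\widehat H\to H$ shows that $f\circ\pi|_F$ is an immersion.
\end{proof}

The image of an immersion of $Q_g$ has minimum degree at least $g$. This
gives the following obstruction.

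\begin{corollary}\label{cor:degree}
If a non-bipartite binary Cayley graph has a homomorphism to a
$K_{2,3}$-free graph $H$, then $H$ has a subgraph of minimum degree at least
$\og(H)$.
\end{corollary}

For $H=K_3$, this is again Payan's theorem.

The signed projective cubes are covered as well. For $d\ge2$, let $SPC(d)$ be
$PC(d)$ with the edges given by the generator $\one$ negative and all other
edges positive. The sign of a walk is the product of the signs of its edges.
A homomorphism of signed graphs is a graph homomorphism that preserves the
sign of every closed walk; see~\cite{CNS}.

\begin{corollary}\label{cor:signed}
For all $r,d\ge2$, every homomorphism $SPC(r)\to SPC(d)$ is surjective on
vertices and on edges.
\end{corollary}

\begin{proof}
Let $p_d:Q_{d+1}\to SPC(d)$ be the linear map with $e_i\mapsto e_i$ for
$i\le d$ and $e_{d+1}\mapsto\one$. It is a covering map. A closed walk of
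$SPC(d)$ lifts to a closed walk if it is positive, and to a walk between
antipodal vertices if it is negative.

Let $f:SPC(r)\to SPC(d)$ be a homomorphism. The map $f\circ p_r$ sends every
closed walk of $Q_{r+1}$ to a positive closed walk. Lifting walks from a
fixed base vertex therefore defines a homomorphism
$\varphi:Q_{r+1}\to Q_{d+1}$ with $p_d\circ\varphi=f\circ p_r$. A path from
$x$ to $x+\one$ is sent by $f\circ p_r$ to a negative closed walk, so
$\varphi(x+\one)=\varphi(x)+\one$. As in the proof of Theorem~\ref{thm:main},
Corollary~\ref{cor:common} shows that $\varphi$, and hence $f$, is surjective
on vertices and edges.
\end{proof}

Sparse graphs behave in the opposite way. For $k\ge2$, Wu and
Lu~\cite{WuLu} showed that every graph of odd girth at least $2k+1$ and
maximum average degree less than $2+1/k$ maps to the proper subgraph
$KG(2k+1,k)$ of $PC(2k)$. By Theorem~\ref{thm:main}, a non-bipartite binary
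Cayley graph maps to no proper subgraph of $PC(2k)$, however large its odd
girth may be.

\end{document}
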